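# A cut-and-paste proof of the Mansour–Vainshtein theorem on wedge patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansour and Vainshtein proved that the permutations avoiding 132 and a wedge pattern of length $k$ have a generating function that depends only on $k$ and is a quotient of Chebyshev polynomials. We prove this with one non-recursive rearrangement of Dyck words. The whole proof is Section 2. Two complements follow, one of which constructs the bijection that Mansour and Vainshtein ask for after their theorem.

## 1. The theorem and its known proofs

Let $S_n(132,\tau)$ be the set of permutations of length $n$ avoiding both $132$ and $\tau$. Put

$$F_\tau(x)=\sum_{n\ge0}|S_n(132,\tau)|\,x^n,\qquad R_k(x)=\frac{U_{k-1}(z)}{\sqrt x\,U_k(z)},\qquad z=\frac1{2\sqrt x}.$$

Here $U_{-1}=0$, $U_0=1$ and $U_{k+1}=2zU_k-U_{k-1}$ define the Chebyshev polynomials of the second kind.

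A *wedge pattern* of length $k$ is a permutation $\tau=(\tau^1,\rho^1,\dots,\tau^r,\rho^r)$ such that, for some $s$:

- the blocks $\tau^i$ are nonempty, and their concatenation is $s+1,s+2,\dots,k$;
- the blocks $\rho^i$ are increasing and possibly empty, and all entries of $\rho^i$ exceed all entries of $\rho^j$ when $i<j$.

Examples are $645783912$, $456378129$, and the two-layered patterns $[k,m]=(m+1,\dots,k,1,\dots,m)$.

This is the definition of [MV1], where $(\rho^1,\dots,\rho^r)$ is called layered. As in the examples and proof there, the nonempty $\rho^i$ are its layers. Otherwise $321=(3,21)$ would qualify, and $F_{321}\ne R_3$.

**Theorem 1** ([MV1, Theorem 2.6]). *For every wedge pattern $\tau$ of length $k$, we have $F_\tau(x)=R_k(x)$.*

We take this as the main theorem of [MV1]. It is the general form of the result announced in their abstract, that the generating function "depends only on $k$", and it contains their Theorem 2.4.

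### Previous proofs

Chow and West [CW] treated the patterns $12\cdots k$ and $23\cdots k1$. Krattenthaler [Kr] and Reifegerste [Re] treated special cases using Dyck paths and permutation diagrams. I know of two proofs of the full theorem.

1. **Mansour and Vainshtein [MV1]** derive a recursion for arbitrary patterns and specialize it to layered ones. They solve the two-layered case using the known formula for $12\cdots k$ and two addition identities for Chebyshev polynomials, whose verification is left to a computer. An induction with three cases finishes the proof. In [MV2] they ask for a bijective proof.

2. **Albert and Bouvel [AB]** give a bijective proof within a general theory of Wilf-equivalence for arch systems. Their key bijection is defined by recursion on the size of the object, and it moves one arch of the pattern. To remove a layer of length $m$, it is applied $m$ times, together with their bijections for exchanging adjacent blocks and for working under an arch.

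### What is new

We remove a whole layer in one step, by the rearrangement

$$B_0\,uB_1\cdots uB_j\;dA_1\cdots dA_j\quad\longleftrightarrow\quad B_0\,(uA_1d)\,B_1\cdots(uA_jd)\,B_j .$$

This map is not recursive, and it depends only on the length of the layer. The resulting proof needs no recursion for general patterns, no exchange of blocks and no previously known special case. It uses only the defining recurrence of the $U_k$.

The encoding by Dyck words is classical [Kn, Kr]. The language of arches and the use of a leftmost copy follow [AB], whose rules also imply the Wilf-equivalence that our map proves. Separating the parts of a walk above and below a level is an old device of fluctuation theory [Fe]. To my knowledge, the rearrangement above and its use here are new.

## 2. Proof of Theorem 1

### Dyck words

A *Dyck word* is a word in $u$ (up) and $d$ (down) whose path starts and ends at height $0$ and never goes below $0$. Its letters are matched like parentheses, and a matched pair is an *arch*. The size of the word is its number of arches. The height at a point is the number of arches spanning that point.

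A *copy* of a Dyck word $S$ in $X$ is a set of arches of $X$ whose letters spell $S$. We say that $X$ *contains* $S$ if it has such a copy, and *avoids* $S$ otherwise.

A permutation $\alpha=(\alpha',n,\alpha'')$ of length $n$ avoids $132$ exactly when $\alpha'$ and $\alpha''$ do and all entries of $\alpha'$ exceed all entries of $\alpha''$. Hence

$$w(\varnothing)=\varnothing,\qquad w(\alpha)=w(\alpha'')\,u\,w(\alpha')\,d$$

defines a size-preserving bijection from $132$-avoiding permutations to Dyck words.

Attach the displayed arch to the entry $n$. By induction, the $u$'s list the entries from right to left, and the $d$'s list them from smallest to largest. So the pattern of any set of entries is read from their arches in the same way that $\alpha$ is read from $w(\alpha)$. Thus $\alpha$ contains $\tau$ if and only if $w(\alpha)$ contains $w(\tau)$.

Write $F_S$ for the generating function, by size, of the Dyck words avoiding $S$. Then $F_\tau=F_{w(\tau)}$, and $F_\varnothing=0$.

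### The rearrangement

Fix $m\ge1$. Take a Dyck word that stays below height $m$, and cut it into possibly empty pieces $B_0,\dots,B_j$, where $j\ge0$ and every cut is at height $m-1$. Take also arbitrary Dyck words $A_1,\dots,A_j$. From these data form two Dyck words of the same size:

$$\begin{aligned}
X&=B_0\,uB_1\,uB_2\cdots uB_j\;\,dA_1\,dA_2\cdots dA_j,\\
Y&=B_0\,(uA_1d)\,B_1\,(uA_2d)\,B_2\cdots(uA_jd)\,B_j .
\end{aligned}$$

For example, let $m=2$, $(B_0,B_1,B_2)=(u,du,d)$ and $(A_1,A_2)=(ud,\varnothing)$. With the displayed letters in bold,

$$X=u\,\mathbf u\,du\,\mathbf u\,d\,\mathbf d\,ud\,\mathbf d,\qquad Y=u\,\mathbf u\,ud\,\mathbf d\,du\,\mathbf u\,\mathbf d\,d .$$

**Lemma.** *Every Dyck word can be written in exactly one way in the form $X$, and in exactly one way in the form $Y$. Hence $X\mapsto Y$ is a size-preserving bijection on Dyck words. For every Dyck word $S$, the following are equivalent:*

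(i) *$X$ contains $u^md^m\,uSd$;*

(ii) *some $A_i$ contains $uSd$;*

(iii) *$Y$ contains $u^m\,uSd\,d^m$.*

**Proof.** *The form $Y$.* The displayed letters are exactly the steps between heights $m-1$ and $m$. Conversely, cutting any Dyck word at these steps puts it in this form. The arches of the $A_i$ are exactly the arches of $Y$ enclosed by at least $m$ others, so (ii) and (iii) are equivalent.

*The form $X$.* The case $j=0$ gives exactly the words that stay below height $m$. For these, (i) and (ii) both fail.

Let $j\ge1$. In $X$ the piece $B_i$ is raised by $i$, so it stays in the band of heights $[i,\,i+m-1]$. It starts at the top of its band if $i\ge1$. It ends at the top if $i<j$, and at the bottom if $i=j$. The displayed letters can therefore be recognized from $X$ alone:

(a) The first displayed $d$ is the first step that ends $m$ below the maximum height reached so far. That maximum is $m+j-1$.

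(b) The displayed $u$'s are the first steps to reach heights $m,\dots,m+j-1$.

(c) The other displayed $d$'s are the first steps after (a) to reach heights $j-2,\dots,0$.

This proves uniqueness. Conversely, any Dyck word that reaches height $m$ has a step as in (a), since it ends at height $0$. Define $j\ge1$ by (a), and cut at the steps (a), (b), (c). The piece $B_i$ cannot rise above its band, by (b) and the definition of $j$. It cannot fall below its band, by the choice of step (a). Its endpoints are as required, and the pieces $A_i$ are Dyck words by (c). This proves existence.

*Equivalence of (i) and (ii).* The last step of a copy of $u^md^m$ ends at least $m$ below an earlier height. So no such copy ends before step (a). One copy does end at step (a), namely the $m$ innermost arches spanning the starting point of $B_j$.

Thus (i) holds exactly when a copy of $uSd$ lies entirely after step (a). The outer arch of such a copy opens in some $A_i$, so it closes in the same $A_i$, and the whole copy lies there. This is (ii). ∎

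### The induction

Let $T(f)=1/(1-xf)$. We have $R_0=0$, and the recurrence for $U_k$ gives $1/R_{k+1}=1-xR_k$. Hence $R_k=T^k(0)$.

A Dyck word avoids $uSd$ exactly when it is a concatenation of words $uPd$ in which each $P$ avoids $S$. Therefore

$$F_{uSd}=T(F_S).\tag{1}$$

A wedge pattern $\tau$ of length $k$ ends with $k,1,2,\dots,m$ for some $m\ge0$. The entries before these form a wedge pattern $\sigma$ of length $k-m-1$, possibly empty. So $w(\tau)=u^md^m\,uSd$ with $S=w(\sigma)$. Apply the Lemma (which is not needed if $m=0$), then (1), then induction on $k$ starting from $F_\varnothing=0$:

$$F_\tau=F_{u^{m+1}Sd^{m+1}}=T^{m+1}(F_\sigma)=T^{m+1}\bigl(T^{k-m-1}(0)\bigr)=R_k .$$

This proves Theorem 1. ∎

**Remark.** The proof gives an explicit bijection from $S_n(132,\tau)$ to the Dyck words of size $n$ that stay below height $k$. Apply $w$, and then $X\mapsto Y$ if $m\ge1$. Then apply the corresponding map on words for $\sigma$ inside each arch that is enclosed by exactly $m$ others.

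## 3. Complement: the general recursion and an algebraic shortcut

Section 2 does not use the recursion that is the basic tool of [MV1]. For completeness we include it, with their argument written in terms of Dyck words. We claim no novelty for that argument. We then show that one observation can replace all the Chebyshev identities in their deduction of Theorem 1.

Let $\tau$ be any nonempty $132$-avoiding pattern, and write $w(\tau)=a_r\cdots a_1a_0$ with $a_i=uS_id$, where the $S_i$ are Dyck words. The prefixes and suffixes of [MV1] become

$$\pi^{-1}=\varnothing,\qquad \pi^0=S_0,\qquad \pi^j=a_j\cdots a_0\ \ (j\ge1),\qquad \sigma^j=a_r\cdots a_j .$$

**Proposition 2** ([MV1, Theorem 2.1]). *The series $F_\tau$ is rational, and*

$$F_\tau=1+x\sum_{j=0}^r\bigl(F_{\pi^j}-F_{\pi^{j-1}}\bigr)F_{\sigma^j}.$$

**Proof.** Write a nonempty Dyck word as $Q\,uPd$. In a copy of $w(\tau)$, each $a_i$ lies wholly in $Q$ or wholly in $uPd$. Also, $uPd$ avoids $a_j\cdots a_0$ exactly when $P$ avoids $\pi^j$. So the word avoids $w(\tau)$ exactly when $P$ avoids some $\pi^j$ and, for the least such $j$, the word $Q$ avoids $\sigma^j$. Summing over $j$ gives the formula.

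The equation is linear in $F_\tau$, with coefficient $1+O(x)$, and all other patterns in it are shorter. Rationality follows by induction. ∎

Now take $r=1$, $f=F_{S_0}$ and $g=F_{a_1}$. The recursion reads

$$F_\tau=K(g):=\frac{1-xfg}{1-xf-xg}.$$

The fractional linear map $T$ has matrix $M=\begin{pmatrix}0&1\\-x&1\end{pmatrix}$, and $K$ has matrix $M-xfI$. So $K$ commutes with $T$. Moreover $K(0)=T(f)$. If $a_1=u^md^m$, then $g=T^m(0)$ by (1), and

$$F_\tau=K(T^m(0))=T^m(K(0))=T^{m+1}(f).$$

This is again the induction step for Theorem 1.

## 4. Complement: the bijection requested in [MV1]

After Theorem 2.6, and motivated by [MV3], Mansour and Vainshtein ask for a bijection between $S_n(321,[k,m])$ and $S_n(132,\tau)$ for a wedge pattern $\tau$ of length $k$. I know of no earlier answer for general $m$. By the Remark in Section 2, the following proposition supplies one.

**Proposition 3.** *For $0<m<k$, there is an explicit bijection from $S_n(321,[k,m])$ to the Dyck words of size $n$ that stay below height $k$.*

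**Proof.** Put $p=k-m$. In a $321$-avoiding permutation, call the left-to-right maxima *high* ($h$) and the other entries *low* ($\ell$). Each type forms an increasing sequence. The permutation is therefore determined by the words $P$ and $V$ that list the types in order of position and in order of value.

Let $h_W(i)$ and $\ell_W(i)$ count the letters of each type among the first $i$ letters of a word $W$. For $0\le s,t\le n$, define

$$\xi(s,t)=h_P(s)-h_V(t),\qquad \eta(s,t)=\ell_V(t)-\ell_P(s).$$

Note that $\xi-\eta=s-t$. There are $\max(\xi,0)$ high entries with position $\le s$ and value $>t$. There are $\max(\eta,0)$ low entries with position $>s$ and value $\le t$.

Two words of length $n$ with equally many $h$'s come from a $321$-avoiding permutation exactly when

$$\xi(t+1,t)>0,\quad\text{or equivalently}\quad \eta(t+1,t)\ge0,\qquad\text{for all }0\le t<n.\tag{2}$$

The condition is necessary because the largest of the first $t+1$ entries is high and exceeds $t$. Conversely, fill the positions of each type with the values of that type in increasing order. The result avoids $321$. By (2), among the first $t+1$ entries the last $h$-entry exceeds $t$ and no $\ell$-entry does. So the $h$-entries are exactly the left-to-right maxima.

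In an occurrence of $[k,m]$ the last $m$ entries are low, and the first $p$ are high because $321$ is avoided. So the permutation avoids $[k,m]$ exactly when

$$\xi(s,t)<p\quad\text{or}\quad\eta(s,t)<m,\qquad\text{for all }s,t.\tag{3}$$

*The map.* Read $P$ and $V$ one letter at a time, with $s$ and $t$ counting the letters read from each. Use this rule:

> Read from $V$ if $\xi=p$, or if $\eta=0<\xi$. Otherwise read from $P$.

A letter of $P$ raises $\xi$ or lowers $\eta$ by one. A letter of $V$ lowers $\xi$ or raises $\eta$ by one. Output $u$ or $d$ according to the change in $\xi+\eta$.

Let $\Omega$ be the rectangle $[0,p]\times[0,m]$ without its corner $(p,m)$. At a state $(\xi,\eta)\in\Omega$:

- if $V$ is read, then $\xi>0$ and $\eta<m$;
- if $P$ is read, then $\xi<p$, and $\eta>0$ unless the state is $(0,0)$.

So the state can leave $\Omega$ only by moving to $(0,-1)$, at height $-1$, or to $(p,m)$, at height $k$. Conditions (2) and (3) exclude both moves.

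The rule never calls for an exhausted word. If $s=n>t$, then $\eta\le0$, so $\eta=0<\xi$ and $V$ is read. If $t=n>s$, then $\xi\le0$, so $\xi=0$ and $P$ is read. The output is therefore a Dyck word of size $n$ that stays below height $k$.

*The inverse.* Take any such Dyck word. At each step, the state determines which of $P,V$ is read, and the step determines the letter. The state stays in $\Omega$ and ends at $(0,0)$. We thus recover a unique pair $P,V$ of words of length $n$ with equally many $h$'s.

It remains to check (2) and (3). Given $(s_0,t_0)\ne(n,n)$, consider the last moment of the reading at which $s\le s_0$ and $t\le t_0$.

- If $P$ is read next, then $s=s_0$. By monotonicity in $t$, we get $\xi(s_0,t_0)\le\xi(s,t)<p$ and $\eta(s_0,t_0)\ge\eta(s,t)\ge0$.
- If $V$ is read next, then $t=t_0$. By monotonicity in $s$, we get $\eta(s_0,t_0)\le\eta(s,t)<m$ and $\xi(s_0,t_0)\ge\xi(s,t)>0$.

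In either case the first inequality gives (3), which is trivial at $(n,n)$. The second inequality, with $s_0=t_0+1$, gives (2). ∎
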